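\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,esint}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ff}{{\bf f}}
\newcommand{\ep}{\epsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Gradient estimates in arbitrary open sets]
{Sharp global gradient estimates for $p$-Laplace type systems in arbitrary open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exponents $q\geq p$ for which the Calder\'on--Zygmund estimate for
\[
\dv\cA(x,\nabla u)=\dv\ff\ \text{ in }\Om,\qquad u=\psi\ \text{ on }\partial\Om,
\]
holds in every bounded open set $\Om\subset\RR^n$. The model is the $p$-Laplace equation or system with $p>n$. The range is exactly $q<\frac{n(p-1)}{n-1}$, and the constant does not depend on $\Om$. At the end-point the estimate holds if and only if the complement of $\Om$ is uniformly perfect. It then extends to larger $q$, and we find the optimal order of the gain. We also obtain end-point bounds of weak type, and the sharp range of solvability of a Riccati type equation in arbitrary open sets.
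\end{abstract}

\maketitle

\section{Introduction and main results}

This paper concerns the global integrability of the gradient for the Dirichlet problem
\begin{equation}\label{P}
\left\{\begin{array}{rcll}
\dv\cA(x,\nabla u)&=&\dv\ff&\text{in }\Om,\\
u&=&\psi&\text{on }\partial\Om,
\end{array}\right.
\end{equation}
where $u:\Om\to\RR^N$, $N\geq1$, and $\Om$ is a bounded open subset of $\RR^n$, $n\geq 2$, about which nothing else is assumed. Throughout,
\[
p>n,\qquad q_*=\frac{n(p-1)}{n-1}=p+\frac{p-n}{n-1},\qquad E=\RR^n\setminus\Om .
\]

The nonlinearity $\cA:\RR^n\times\RR^{N\times n}\to\RR^{N\times n}$ is a Carath\'eodory function. We assume that for some $\Lambda\geq1$, a.e.\ $x$, and all $\xi,\eta$,
\begin{equation}\label{mono}
|\cA(x,\xi)|\leq\Lambda|\xi|^{p-1},\qquad
\langle\cA(x,\xi)-\cA(x,\eta),\xi-\eta\rangle\geq\Lambda^{-1}|\xi-\eta|^p ,
\end{equation}
and that Landes' condition
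\begin{equation}\label{angle}
\langle\cA(x,\xi),(I-b\otimes b)\xi\rangle\geq0\qquad\text{for all } b\in\RR^N,\ |b|=1,
\end{equation}
holds (see \cite{La,DHM}). Condition \eqref{angle} is void when $N=1$. We also need regularity in the \emph{interior}: there is $s>q_*$ such that, for every ball $B\subset\RR^n$ and every solution $h\in W^{1,p}(2B)$ of $\dv\cA(x,\nabla h)=0$ in $2B$,
\begin{equation}\label{RH}
\Big(\fint_B|\nabla h|^s dx\Big)^{1/s}\leq\Lambda\Big(\fint_{2B}|\nabla h|^p dx\Big)^{1/p}.
\end{equation}
The $p$-Laplace system, $\cA(x,\xi)=|\xi|^{p-2}\xi$, satisfies all three conditions, the last one by Uhlenbeck's theorem \cite{Uh}. For $N=1$, \eqref{RH} is also known for equations of $p$-Laplace type whose coefficients are constant or have small mean oscillation \cite{To,CP,KZ1}. We call $n,N,p,\Lambda,s$ the \emph{structure}. Unless stated otherwise, $c$ and $C$ depend only on it.

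For $\psi\in W^{1,p}(\Om)$ and $\ff\in L^{p'}(\Om)$, $p'=\frac{p}{p-1}$, problem \eqref{P} has a unique weak solution $u\in\psi+W^{1,p}_0(\Om)$. We ask for which $q\geq p$ it obeys the Calder\'on--Zygmund estimate
\begin{equation}\label{CZ}
\int_\Om|\nabla u|^q dx\leq C_q\int_\Om\big(|\nabla\psi|^q+|\ff|^{\frac{q}{p-1}}\big)dx
\end{equation}
with $C_q$ independent of $\psi$ and $\ff$.

\medskip
\noindent{\bf Estimates under conditions on the boundary:} For the $p$-Laplacian in the whole space, \eqref{CZ} holds for all $q\geq p$ by \cite{Iw,DM}. This was extended to $C^{1,\alpha}$ domains in \cite{KZ2} and to sufficiently flat Reifenberg domains in \cite{BWZ}. See also \cite{BBKOS} for systems. Some flatness is needed for large $q$, already for the Laplacian in Lipschitz domains \cite{JK}.

\medskip
\noindent{\bf Estimates near the energy exponent:} In rough sets the known results are of the type of Meyers' theorem \cite{Me}. Kilpel\"ainen and Koskela \cite{KK} proved global $L^{p+\delta}$ integrability of the gradient when $E$ is uniformly $p$-thick. Related and later results are in \cite{LM,AP,BB}. When $p>n$ the thickness condition is automatic, so some $\delta>0$ is admissible in every open set. However, this $\delta$ comes from a Gehring type argument and is not explicit. To our knowledge its optimal value has not been determined, even for the scalar $p$-Laplacian.

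\medskip
\noindent{\bf Main results:} Our first theorem, together with Theorem \ref{end} below, shows that the admissible values are exactly $\delta<\frac{p-n}{n-1}$.

\begin{theorem}\label{main}
Let $p>n$, let $\cA$ satisfy \eqref{mono}--\eqref{RH}, and let $p\leq q<q_*$. Then \eqref{CZ} holds in every bounded open set $\Om$, with $C_q$ depending only on the structure and $q$.
\end{theorem}

The exponent $q_*$ is familiar from measure data problems \cite{BG} and from the behavior of Green functions at the pole \cite{BBL}. It appears here because the boundary acts on a solution as a measure whose mass is controlled independently of the shape of $\Om$. This also gives bounds of weak type at $q_*$.

\begin{theorem}\label{weak}
Let $p>n$, let $\cA$ satisfy \eqref{mono}--\eqref{RH}, and let $\Om$ be any bounded open set. Set $K_0=10\sqrt n$.

{\rm(a)} Let $B$ be a ball. If $v\in W^{1,p}(K_0B)$ vanishes on $E\cap K_0B$ and $\dv\cA(x,\nabla v)=0$ in $\Om\cap K_0B$, then
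\[
\|\nabla v\|_{L^{q_*,\infty}(B)}\leq C|B|^{1/q_*}\Big(\fint_{K_0B}|\nabla v|^p dx\Big)^{1/p}.
\]

{\rm(b)} If $\omega$ is a finite $\RR^N$-valued measure in $\Om$ and $u\in W^{1,p}_0(\Om)$ solves $\dv\cA(x,\nabla u)=\omega$, then
\[
\|\nabla u\|_{L^{q_*,\infty}(\Om)}\leq C\,|\omega|(\Om)^{\frac1{p-1}}.
\]
\end{theorem}

By Morrey's lemma, (a) gives H\"older continuity up to an arbitrary boundary with the exponent $\frac{p-n}{p-1}$ of the radial $p$-harmonic function. No comparison principle is used, so this includes systems.

The validity of \eqref{CZ} at $q=q_*$ is decided by the following classical notion (see \cite{Po}).

\begin{definition}
Let $m(\Om)$ be the supremum of $\log(R/r)$ over all $x_0\in E$ and $0<r<R$ such that $\{r<|x-x_0|<R\}\subset\Om$. If there is no such annulus, let $m(\Om)=0$. The set $E$ is \emph{uniformly perfect} if $m(\Om)<\infty$.
\end{definition}

\begin{theorem}\label{end}
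Let $p>n$, let $\cA$ satisfy \eqref{mono}--\eqref{RH}, and let $\Om$ be a bounded open set. The following are equivalent: \eqref{CZ} holds for $q=q_*$; \eqref{CZ} holds for some $q>q_*$; $E$ is uniformly perfect. More precisely:

{\rm(a)} If $m(\Om)<\infty$, then \eqref{CZ} holds for
\[
p\leq q\leq q_*+\frac{c}{1+m(\Om)},
\]
with $C_q$ depending only on the structure, $q$, and $m(\Om)$.

{\rm(b)} Suppose that \eqref{CZ} holds for some $q\geq q_*$, even if only for data with $\psi=0$, or only for data with $\ff=0$. Then $m(\Om)\leq C(1+C_q)$, where $C$ depends on the structure and $q$. In $B_1(0)\setminus\{0\}$ there is a solution with $\ff=0$, $\psi\in C^\infty(\RR^n)$, and $\nabla u\notin L^{q_*}$.

{\rm(c)} For each $L\geq2$ there are a domain with $m(\Om)\leq L+4$ and a solution with $\ff=0$, $\psi\in C^\infty(\RR^n)$, such that $\nabla u\notin L^q(\Om)$ for $q>q_*+C/L$. Thus the order of the gain in {\rm(a)} is optimal.
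\end{theorem}

Our last result concerns the Riccati type equation
\begin{equation}\label{Ric}
-\dv\cA(x,\nabla u)=|\nabla u|^q+\omega+\dv\ff\quad\text{in }\Om,\qquad u\in W^{1,q}_0(\Om).
\end{equation}
Nguyen and Phuc \cite{NP} solved it for all $q>p$ in Reifenberg flat domains, under a capacitary smallness condition on the data. For $p>n$ we find exactly when the flatness can be dropped.

\begin{theorem}\label{ric}
Let $N=1$, $q>p>n$, and let $\cA$ satisfy \eqref{mono} and \eqref{RH}.

{\rm(a)} Let $q<q_*$ and let $\Om$ be any bounded open set. There is $c_0>0$, depending only on the structure, $q$, and $|\Om|$, such that \eqref{Ric} has a solution whenever the signed measure $\omega$ and the field $\ff$ satisfy $|\omega|(\Om)+\|\ff\|_{L^{q/(p-1)}(\Om)}\leq c_0$.

{\rm(b)} If $q\geq q_*$, $\Om=B_1(0)\setminus\{0\}$, $\ff=0$, and $\omega=\ep\,dx$ with any $\ep>0$, then \eqref{Ric} has no solution.
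\end{theorem}

\begin{remark}
The Riesz measure of a nonnegative scalar solution extended by zero, and its comparison with the size of the solution, are classical tools \cite{EL,KZh}. Lemmas \ref{charge} and \ref{log} are versions for vector valued solutions, proved with test functions of the kind used in \cite{La,DHM}. Lemma \ref{real} is a variant of the real variable method of Caffarelli--Peral \cite{CP} and Shen \cite{Sh}, and its use with a fractional maximal function follows Mingione \cite{Mi}. In Theorem \ref{ric} we use the scheme of \cite{NP}, which combines Schauder's theorem with equi-integrability of the gradients.
\end{remark}

\section{Proof of Theorems \ref{main} and \ref{weak}}

Since $p>n$, all $W^{1,p}$ functions are taken continuous. We use freely that, for a bounded open set $D$, a function in $W^{1,p}(\RR^n)$ vanishes outside $D$ if and only if it is the zero extension of a function in $W^{1,p}_0(D)$. Conditions \eqref{mono}--\eqref{RH}, estimate \eqref{CZ}, and $m(\Om)$ are invariant under the rescaling $u\mapsto u(x_0+Rx)/R$.

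Let $U$ be an open ball. We call $v\in W^{1,p}(U)$ a \emph{null solution in $U$} if $v=0$ on $E\cap U$ and $\dv\cA(x,\nabla v)=0$ in $\Om\cap U$. Its equation may be tested with any $W^{1,p}$ function that has compact support in $U$ and vanishes on $E$. We write
\[
z=|v|,\qquad b=v/z\quad(b=0\text{ where }v=0),\qquad X=\cA(x,\nabla v)^{T}b\in\RR^n .
\]
Note that $|X|\leq\Lambda|\nabla v|^{p-1}$.

\begin{lemma}\label{charge}
Let $v$ be a null solution in $U$. Then $\nu=\dv X$ is a nonnegative Radon measure in $U$. Moreover, $\mu=\dv\cA(x,\nabla v)$ is an $\RR^N$-valued Radon measure in $U$, carried by $E$, with $|\mu|\leq\Lambda^2\nu$.
\end{lemma}

\begin{proof}
For $\ep>0$ let $t_\ep=\min\{z/\ep,1\}$ and $v_\ep=t_\ep b=v/\max\{z,\ep\}$. Then $\nabla v_\ep=\nabla v/\ep$ a.e.\ on $\{z\leq\ep\}$, and $\nabla v_\ep=(I-b\otimes b)\nabla v/z$ a.e.\ on $\{z>\ep\}$. By \eqref{mono} and \eqref{angle},
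\begin{equation}\label{gep}
g_\ep:=\langle\cA(x,\nabla v),\nabla v_\ep\rangle\geq\frac{1}{\Lambda\ep}|\nabla v|^p\chi_{\{z\leq\ep\}}.
\end{equation}
Testing with $\eta v_\ep$, where $\eta\in C_0^\infty(U)$, gives $\int\eta g_\ep\,dx=-\int t_\ep X\cdot\nabla\eta\,dx$. As $\ep\to0$, the nonnegative functions $g_\ep$ therefore converge to $\nu=\dv X$ as distributions. Hence $\nu$ is a nonnegative measure, and the convergence holds against all $\eta\in C_c(U)$.

Next we test with $t_\ep\varphi$, where $\varphi\in C_0^\infty(U,\RR^N)$. By \eqref{gep},
\begin{equation}\label{tphi}
\Big|\int t_\ep\langle\cA(x,\nabla v),\nabla\varphi\rangle dx\Big|
\leq\frac\Lambda\ep\int_{\{z\leq\ep\}}|\varphi||\nabla v|^p dx\leq\Lambda^2\int|\varphi|g_\ep\,dx .
\end{equation}
Since $\nabla v=0$ a.e.\ on $\{v=0\}$, letting $\ep\to0$ yields $|\langle\mu,\varphi\rangle|\leq\Lambda^2\int|\varphi|\,d\nu$. The equation says that $\mu=0$ in $\Om\cap U$.
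\end{proof}

By approximation and Morrey's inequality,
\begin{equation}\label{nu}
\int\eta\,d\nu=-\int X\cdot\nabla\eta\,dx
\end{equation}
for all $\eta\in W^{1,p}(U)$ with compact support in $U$.

The next lemma will be used twice. Here $M$ is the uncentered maximal operator over balls.

\begin{lemma}\label{real}
Let $Q_0$ be a cube, let $0\leq F\in L^1(\RR^n)$, and let $g:Q_0\to[0,\infty]$ be measurable. Let $1<r<t<\infty$ and $K,C_0\geq1$. Suppose that for every ball $B$ centered in $Q_0$ with $KB\subset2Q_0$ there are $F_1,F_2\geq0$ such that $F\leq F_1+F_2$ in $B$ and
\[
\Big(\fint_BF_1^t dx\Big)^{1/t}\leq C_0(a_B+g_B),\qquad
\fint_BF_2\,dx\leq C_0\big(g_B+g_B^{1/p}a_B^{1/p'}\big),
\]
where $a_B=\fint_{KB}F\,dx$ and $g_B=\inf_{B\cap Q_0}g$. Then, for $Y=L^r(Q_0)$ and for $Y=L^{r,\infty}(Q_0)$,
\[
\|F\|_Y\leq C\big(|Q_0|^{\frac1r-1}\|F\|_{L^1(\RR^n)}+\|g\|_Y\big),\qquad C=C(n,p,r,t,K,C_0).
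\]
Suppose further that pairs $(F_j,g_j)$ satisfy the hypothesis with the same cube and constants, that $\{F_j\}$ is bounded in $L^1$, and that $\{g_j^r\}$ is bounded and equi-integrable in $L^1(Q_0)$. Then $\{F_j^r\}$ is equi-integrable in $Q_0$.
\end{lemma}

\begin{proof}
We may assume $F\not\equiv0$. Let $S_\lambda=\{x\in Q_0:MF(x)>\lambda\}$ and $\lambda\geq\lambda_0:=C_1\|F\|_{L^1}/|Q_0|$. Up to a null set, $S_\lambda$ is the disjoint union of the maximal dyadic subcubes $Q$ of $Q_0$ that it contains. Let $B$ be the ball of radius $2\operatorname{diam}Q$ concentric with such a cube $Q$. We have $|Q|\leq|S_\lambda|\leq C(n)|Q_0|/C_1$. So for large $C_1=C_1(n,K)$ we get $Q\neq Q_0$ and $KB\subset2Q_0$. The parent of $Q$ lies in $B$ and contains a point where $MF\leq\lambda$. Hence $a_B\leq\lambda$, and
\[
MF\leq\max\{M(F\chi_B),C_2\lambda\}\quad\text{in }Q,\qquad C_2=C_2(n)\geq 1.
\]

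Let $A>C_2$ and $\delta=A^{-pt}$. If $g\leq\delta\lambda$ at some point of $Q$, the weak $(t,t)$ and $(1,1)$ bounds for $M$ give
\[
|Q\cap S_{A\lambda}|\leq\sum_{i=1,2}|\{M(F_i\chi_B)>A\lambda/2\}|
\leq C(A^{-t}+\delta^{1/p})|Q|\leq C_3A^{-t}|Q| .
\]
The remaining cubes lie in $\{g>\delta\lambda\}$. Fix $A$ so that $C_3A^{r-t}\leq\frac12$, and put $\Phi(\lambda)=\lambda^r|S_\lambda|$. Summing over $Q$, we obtain
\begin{equation}\label{good}
\Phi(A\lambda)\leq\tfrac12\Phi(\lambda)+A^r\lambda^r|\{g>\delta\lambda\}|,\qquad\lambda\geq\lambda_0 .
\end{equation}
Also $\Phi(\lambda)\leq\lambda^r|Q_0|$ for all $\lambda$. In \eqref{good} we take the supremum over $\lambda\in[\lambda_0,L]$, or integrate over this interval against $d\lambda/\lambda$. The first term on the right is then finite and can be absorbed. Letting $L\to\infty$ and using $F\leq MF$ a.e., we obtain both bounds.

For the last assertion let $T(L)=\sup_j\int_L^\infty\Phi_j(\lambda)\frac{d\lambda}\lambda$, which is finite and nonincreasing. By \eqref{good}, for large $L$,
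\[
T(AL)\leq\tfrac12T(L)+C\sup_j\int_{\{g_j>\delta L\}}g_j^r\,dx .
\]
Thus $T(L)\to0$ as $L\to\infty$. Since $\int_{Q_0\cap\{F_j>2L\}}F_j^r\,dx\leq CT(L)$, the proof is complete.
\end{proof}

To prepare for Theorem \ref{end} we carry along a parameter $\kappa$. Set
\[
q_\kappa=(p-1)\frac{n-\kappa}{n-1-\kappa},\qquad\text{so that}\quad
q_\kappa-q_*=\frac{(p-1)\kappa}{(n-1)(n-1-\kappa)} .
\]
Fix $\kappa_0\in(0,\frac12]$, depending on the structure, with $q_{\kappa_0}<s$. In Lemmas \ref{meas}--\ref{global} we assume $0\leq\kappa\leq\kappa_0$, and constants may depend on $\kappa$.

\begin{lemma}\label{meas}
Let $Q_0$ be an open cube of side $R$, and let $v\in W^{1,p}(2Q_0)$ solve $\dv\cA(x,\nabla v)=\mu$ in $2Q_0$. Suppose that $\mu$ is a measure, extended by zero, with $|\mu|(B_\rho(y))\leq H(\rho/R)^\kappa$ for all $y\in\RR^n$ and $\rho>0$. Then
\[
\|\nabla v\|_{L^{q_\kappa,\infty}(Q_0)}\leq C|Q_0|^{1/q_\kappa}
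\Big[\Big(\fint_{2Q_0}|\nabla v|^p dx\Big)^{1/p}+\Big(\frac H{R^{n-1}}\Big)^{\frac1{p-1}}\Big].
\]
\end{lemma}

\begin{proof}
We may assume $R=1$, so that $|\mu|(\RR^n)\leq CH$. Let $M_1\mu(x)$ be the supremum of $\rho^{1-n}|\mu|(B)$ over all balls $B\ni x$, where $\rho$ is the radius of $B$. If $|\mu|(B)>\lambda\rho^{n-1}$, then $\rho^{n-1-\kappa}<H/\lambda$, and so
\[
\rho^n\leq\lambda^{-1}|\mu|(B)\,(H/\lambda)^{\frac1{n-1-\kappa}} .
\]
Vitali's covering lemma now gives $|\{M_1\mu>\lambda\}|\leq C(H/\lambda)^{\frac{n-\kappa}{n-1-\kappa}}$. In other words, $g=(M_1\mu)^{p'}$ satisfies $\|g\|_{L^{r,\infty}}\leq CH^{p'}$ with $r=q_\kappa/p>1$.

Let $B$ be a ball of radius $\rho$ with $2B\subset2Q_0$, and let $h\in v+W^{1,p}_0(2B)$ solve $\dv\cA(x,\nabla h)=0$ in $2B$. By \eqref{mono} and Morrey's inequality,
\[
\Lambda^{-1}\|\nabla(v-h)\|_{L^p(2B)}^p\leq\int_{2B}|v-h|\,d|\mu|
\leq C|\mu|(2B)\rho^{1-\frac np}\|\nabla(v-h)\|_{L^p(2B)} .
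\]
Hence $\fint_{2B}|\nabla(v-h)|^p dx\leq C(\rho^{1-n}|\mu|(2B))^{p'}\leq C\inf_Bg$. Together with \eqref{RH}, this shows that Lemma \ref{real} applies with $K=2$, $t=s/p$, and
\[
F=|\nabla v|^p\chi_{2Q_0},\qquad F_1=2^p|\nabla h|^p,\qquad F_2=2^p|\nabla(v-h)|^p .
\]
Its conclusion for $Y=L^{r,\infty}(Q_0)$ is the stated bound.
\end{proof}

We say that $\Om$ \emph{has decay $\kappa$} if, for every ball $U$ and every null solution in $U$,
\begin{equation}\label{decay}
\nu(B_\rho(x_0))\leq2(\rho/R)^\kappa\,\nu(B_R(x_0))
\end{equation}
whenever $x_0\in E$, $\overline{B_R(x_0)}\subset U$, and $0<\rho\leq R$. Because $\nu\geq0$, \emph{every bounded open set has decay $0$.}

\begin{lemma}\label{local}
If $\Om$ has decay $\kappa$ and $v$ is a null solution in $K_0B$, then
\[
\|\nabla v\|_{L^{q_\kappa,\infty}(B)}\leq C|B|^{1/q_\kappa}\Big(\fint_{K_0B}|\nabla v|^p dx\Big)^{1/p}.
\]
\end{lemma}

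\begin{proof}
Let $B=B_1(0)$, $Q_0=(-1,1)^n$, and $a=(\fint_{K_0B}|\nabla v|^p dx)^{1/p}$. Using a cutoff function in \eqref{nu} we find $\nu(B_{4\sqrt n}(0))\leq Ca^{p-1}$. By \eqref{decay} and Lemma \ref{charge},
\[
|\mu|(B_\rho(y))\leq Ca^{p-1}\rho^\kappa\qquad\text{for } y\in E\cap2Q_0,\ \rho\leq1 .
\]
Since $\mu$ is carried by $E$ and $|\mu|(2Q_0)\leq Ca^{p-1}$, the restriction of $\mu$ to $2Q_0$ satisfies such a bound for all $y$ and $\rho$. Now apply Lemma \ref{meas} with $H=Ca^{p-1}$.
\end{proof}

\begin{lemma}\label{global}
If $\Om$ has decay $\kappa$ and $p\leq q<q_\kappa$, then \eqref{CZ} holds with $C_q$ depending only on the structure, $q$, and $\kappa$. Moreover, for $\psi=0$ the map $\ff\mapsto u$ is continuous from $L^{q/(p-1)}(\Om)$ to $W^{1,q}_0(\Om)$.
\end{lemma}

\begin{proof}
Let $w=u-\psi$, extended by zero, and put
\[
F=|\nabla w|^p,\qquad\Gamma=(|\nabla\psi|^p+|\ff|^{p'})\chi_\Om,\qquad g=M\Gamma .
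\]
Testing \eqref{P} with $w$ gives $\|F\|_{L^1}\leq C\|\Gamma\|_{L^1}$. This proves \eqref{CZ} for $q=p$, and the continuity for $q=p$ follows from \eqref{mono}. So let $q>p$.

Given a ball $B$, let $D=\Om\cap K_0B$. Let $v\in w+W^{1,p}_0(D)$ solve $\dv\cA(x,\nabla v)=0$ in $D$, and set $v=w$ outside $D$. Then $v$ is a null solution in $K_0B$. Write $a=\|\nabla w\|_{L^p(D)}$ and $\gamma=\|\Gamma\|_{L^1(D)}^{1/p}$. By \eqref{mono}, $\|\nabla v\|_{L^p(D)}\leq\Lambda^2a$. We subtract the equations for $u$ and $v$ and test with $w-v=u-v-\psi$ to get
\begin{align*}
\Lambda^{-1}\int_D|\nabla(u-v)|^p dx
&\leq\int_D\langle\cA(x,\nabla u)-\cA(x,\nabla v),\nabla\psi\rangle dx+\int_D\langle\ff,\nabla(w-v)\rangle dx\\
&\leq C(a+\gamma)^{p-1}\gamma+C\gamma^{p-1}a .
\end{align*}
As $p>2$, it follows that
\begin{equation}\label{comp}
\int_{K_0B}|\nabla(w-v)|^p dx\leq C(\gamma^p+\gamma a^{p-1}).
\end{equation}
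Here $a^p=|K_0B|\fint_{K_0B}F\,dx$ and $\gamma^p\leq|K_0B|\inf_Bg$. On the other hand, for $\tilde q=(q+q_\kappa)/2$, Lemma \ref{local} gives
\begin{equation}\label{vq}
\Big(\fint_B|\nabla v|^{\tilde q}dx\Big)^{p/\tilde q}\leq C\fint_{K_0B}|\nabla v|^p dx\leq C\fint_{K_0B}F\,dx .
\end{equation}

By \eqref{comp} and \eqref{vq}, Lemma \ref{real} applies in any cube $Q_0\supset\Om$ with $K=K_0$, $t=\tilde q/p$, $r=q/p$, $F_1=2^p|\nabla v|^p$, and $F_2=2^p|\nabla(w-v)|^p$. Thus, by H\"older's inequality and the maximal theorem,
\[
\|F\|_{L^r(Q_0)}\leq C\big(|Q_0|^{\frac1r-1}\|\Gamma\|_{L^1}+\|M\Gamma\|_{L^r}\big)\leq C\|\Gamma\|_{L^r}.
\]
This is \eqref{CZ}. If $\psi=0$, then $u\in W^{1,q}(\RR^n)$ vanishes on $E$, and so $u\in W^{1,q}_0(\Om)$.

Finally, let $\psi=0$ and $\ff_j\to\ff$ in $L^{q/(p-1)}(\Om)$. Then $M\Gamma_j\to M\Gamma$ in $L^r$, so $\{|\nabla u_j|^q\}$ is equi-integrable by Lemma \ref{real}. Since $\nabla u_j\to\nabla u$ in $L^p$, Vitali's theorem gives convergence in $L^q$.
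\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
This is Lemma \ref{global} with $\kappa=0$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{weak}}]
Part (a) is Lemma \ref{local} with $\kappa=0$. For (b), extend $u$ by zero and define $t_\ep,u_\ep,g_\ep$ as in Lemma \ref{charge}, with $u$ in place of $v$. Since $|u_\ep|\leq1$, testing with $u_\ep$ gives $\int g_\ep\,dx\leq|\omega|(\Om)$. Testing with $t_\ep\varphi$, where $\varphi\in C_0^\infty(\RR^n,\RR^N)$, we obtain as in \eqref{tphi}
\[
\Big|\int t_\ep\langle\cA(x,\nabla u),\nabla\varphi\rangle dx\Big|\leq(1+\Lambda^2)\,|\omega|(\Om)\sup|\varphi| .
\]
Hence $\dv\cA(x,\nabla u)$ is a measure on all of $\RR^n$, of total variation at most $H=(1+\Lambda^2)|\omega|(\Om)$.

Let $Q_0\supset\Om$ be an open cube of side $R$. Testing with $u$ and using Morrey's inequality gives $\fint_{2Q_0}|\nabla u|^p dx\leq C(H/R^{n-1})^{p'}$. Now apply Lemma \ref{meas} with $\kappa=0$. The powers of $R$ cancel because $\frac n{q_*}=\frac{n-1}{p-1}$.
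\end{proof}

\section{Proof of Theorem \ref{end}}

We first show that $\nu$ controls the gradient in any annulus that meets $E$. Below, $B_\rho=B_\rho(x_0)$.

\begin{lemma}\label{log}
Let $v$ be a null solution in $U$, and let $\overline{B_{5r}}\subset U$. Put $D=B_{4r}\setminus\overline{B_{2r}}$ and $D'=B_{5r}\setminus\overline{B_r}$. If $\overline D\cap E\neq\emptyset$, then
\[
\int_D|\nabla v|^{p-1}dx\leq Cr\,\nu(D').
\]
\end{lemma}

\begin{proof}
Take $\ep>0$ with $\ep^{p-1}>r^{p-n}\nu(D')$. Choose $\eta\in C_0^\infty(D')$ with $0\leq\eta\leq1$, $\eta=1$ in $D$, and $|\nabla\eta|\leq C/r$. Set $w=\eta^p(z+\ep)^{-p}$. Testing the equation with $wv$ and using \eqref{nu}, we find
\[
\int w\langle\cA(x,\nabla v),\nabla v\rangle dx=-\int zX\cdot\nabla w\,dx
=\int zw\,d\nu+\int wX\cdot\nabla z\,dx .
\]
Also, \eqref{nu} applied to $\eta^p(z+\ep)^{1-p}$ reads
\[
(p-1)\int wX\cdot\nabla z\,dx=\int\eta^p(z+\ep)^{1-p}d\nu+p\int w^{1/p'}X\cdot\nabla\eta\,dx .
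\]
Since $zw\leq\eta^p\ep^{1-p}$, these identities and \eqref{mono} give
\[
\Lambda^{-1}\int w|\nabla v|^p dx\leq p'\ep^{1-p}\nu(D')+p'\Lambda\int(w|\nabla v|^p)^{1/p'}|\nabla\eta|\,dx .
\]
By Young's inequality and the choice of $\ep$,
\begin{equation}\label{logest}
\int_D\frac{|\nabla v|^p}{(z+\ep)^p}\,dx\leq Cr^{n-p}.
\end{equation}

The annulus $D$ is connected because $n\geq2$. Hence, by \eqref{logest} and Morrey's inequality, the oscillation of $\log(z+\ep)$ on $\overline D$ is at most $C$. As $z$ vanishes at a point of $\overline D$, we get $z\leq C\ep$ in $D$. Inserting this in \eqref{logest} and using H\"older's inequality, we arrive at
\[
\int_D|\nabla v|^{p-1}dx\leq C\ep^{p-1}r^{n-p+1}.
\]
It remains to let $\ep^{p-1}$ decrease to $r^{p-n}\nu(D')$.
\end{proof}

This allows us to apply Widman's hole-filling argument \cite{Wi} to the measure $\nu$.

\begin{lemma}\label{fill}
There is $c_1\in(0,\kappa_0]$, depending only on the structure, such that $\Om$ has decay $\kappa=c_1/(1+m(\Om))$ whenever $m(\Om)<\infty$.
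\end{lemma}

\begin{proof}
Write $m=m(\Om)$ and $L=5e^{m+1}$. Let $x_0\in E$, $\overline{B_R}\subset U$, and $L\rho\leq R$. By the definition of $m$, there is $y\in E$ with $2\rho<|y-x_0|<2e^{m+1}\rho$. Put $r=|y-x_0|/2$. Then $\rho<r<L\rho/5$ and, in the notation of Lemma \ref{log}, $y\in\overline D$.

Apply \eqref{nu} to a cutoff function that equals $1$ in $B_{2r}$ and is supported in $B_{4r}$. By Lemma \ref{log},
\[
\nu(B_\rho)\leq\frac Cr\int_D|\nabla v|^{p-1}dx\leq C_4\,\nu(D')\leq C_4\big(\nu(B_{L\rho})-\nu(B_\rho)\big),
\]
where $C_4\geq1$ depends only on the structure. Thus $\nu(B_\rho)\leq\theta\nu(B_{L\rho})$ with $\theta=C_4/(1+C_4)\in[\frac12,1)$.

Let $c_1=\min\{\kappa_0,\frac13\log\frac1\theta\}$. Since $\log L\leq3(1+m)$, we have $\theta\leq L^{-\kappa}$. Iteration now gives \eqref{decay}.
\end{proof}

The negative statements rest on a lower bound for the flux into an isolated part of $E$. From now on balls are centered at $0$. Fix a unit vector $e\in\RR^N$ and $\phi\in C_0^\infty(B_{3/4})$ with $\phi=1$ in $B_{1/2}$.

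\begin{lemma}\label{flux}
Suppose that $Z=E\cap B_1$ satisfies $0\in Z\subset\overline{B_{1/8}}$, and that $E\cap\partial B_1\neq\emptyset$. Let $u$ solve \eqref{P} with
\[
(\psi,\ff)=(\phi e,0)\qquad\text{or}\qquad(\psi,\ff)=\big(0,\cA(x,\nabla(\phi e))\big).
\]
Then, for every Lipschitz function $\zeta$ that equals $1$ on $Z$ and vanishes outside $B_{1/2}$,
\[
\int_\Om|\nabla u|^{p-1}|\nabla\zeta|\,dx\geq c .
\]
\end{lemma}

\begin{proof}
Extend $u$ by $\psi$ on $E$. Note that $\phi-\zeta\in W^{1,p}_0(\Om)$ and that $\nabla\phi=0$ on $E$.

In the first case let $W=u$, and test \eqref{P} with $u-\zeta e$. In the second case let $W=u-\phi e$, and test with $W+\zeta e$, noting that $\ff=0$ in $B_{1/2}$. In both cases \eqref{mono} gives
\[
\Lambda^{-1}\int_{\RR^n}|\nabla W|^p dx\leq\Lambda\int_\Om|\nabla u|^{p-1}|\nabla\zeta|\,dx .
\]
Since $|W(0)|=1$ and $W$ vanishes at a point of $\partial B_1$, the left side is bounded below by Morrey's inequality.
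\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{end}}]
The equivalence follows from (a) and (b).

(a) Combine Lemmas \ref{fill} and \ref{global}, and note that $q_\kappa-q_*\geq(p-1)\kappa/(n-1)^2$.

(b) Let $\{r<|x-x_0|<R\}\subset\Om$ with $x_0\in E$ and $R\geq8r$. Since $\Om$ is bounded, we may increase $R$ until the outer sphere meets $E$. After rescaling, $x_0=0$ and $R=1$. Let $u$ be whichever solution in Lemma \ref{flux} is covered by the assumed estimate, so that $\int_\Om|\nabla u|^q dx\leq C\,C_q$.

For $\rho=2^{-j}\in[r,\frac14]$ take $\zeta=\min\{1,(2-|x|/\rho)_+\}$. By Lemma \ref{flux} and H\"older's inequality,
\[
c\leq C\rho^{\,n-1-\frac{n(p-1)}q}\Big(\int_{B_{2\rho}\setminus B_\rho}|\nabla u|^q dx\Big)^{\frac{p-1}q}.
\]
The power of $\rho$ is nonnegative because $q\geq q_*$. So each of these disjoint shells contributes a fixed positive amount to $\int_\Om|\nabla u|^q dx$. It follows that $\log(1/r)\leq C(1+C_q)$, which bounds $m(\Om)$. In the punctured ball all $j\geq2$ are allowed, and thus $\nabla u\notin L^{q_*}$.

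(c) Let $\lambda=e^{-L}$, and let $Z$ be the Cantor set of ratio $\lambda$ built on the segment from $0$ to $(\frac18,0,\dots,0)$. Its $k$-th generation consists of $2^k$ segments of length $\lambda^k/8$. Put $\Om=B_1\setminus Z$.

An annulus contained in $\Om$ and centered in $E$ must be centered in $Z$, and its outer radius is at most $2$. For each $x\in Z$ and $k\geq0$ there is a point of $Z$ whose distance from $x$ lies in $[\lambda^k/16,\lambda^k/8]$. Hence $m(\Om)\leq\log\max\{32,2/\lambda\}\leq L+4$.

Let $u$ be the first solution in Lemma \ref{flux}, and suppose that $\nabla u\in L^q(\Om)$ for some $q>q_{\tau}$, where $\tau=(\log2)/L$. Then the conjugate exponent $\ell=\frac q{q-p+1}$ of $\frac q{p-1}$ satisfies $\ell<n-\tau$. For $\zeta_k=(1-8\lambda^{-k}\operatorname{dist}(x,Z))_+$ we get
\[
\int|\nabla\zeta_k|^\ell dx\leq C2^k\lambda^{k(n-\ell)}\to0\qquad\text{as }k\to\infty .
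\]
By H\"older's inequality this contradicts Lemma \ref{flux}. Since $q_\tau\leq q_*+C/L$, the proof is complete.
\end{proof}

\section{Proof of Theorem \ref{ric}}

Let $r=q/(p-1)>1$. For a finite signed measure $\mu$ in $\Om$ set
\[
{\bf h}_\mu(x)=\frac1{n|B_1|}\int_\Om\frac{x-y}{|x-y|^n}\,d\mu(y),\qquad\text{so that }\ \dv{\bf h}_\mu=\mu .
\]
If $q<q_*$, then $r<\frac n{n-1}$ and the kernel is in $L^r_{\rm loc}(\RR^n)$. By Minkowski's inequality,
\begin{equation}\label{hmu}
\|{\bf h}_\mu\|_{L^r(\Om)}\leq C(n,r,|\Om|)\,|\mu|(\Om).
\end{equation}
Moreover, $\mu\mapsto{\bf h}_\mu$ is compact from $L^1(\Om)$ to $L^r(\Om)$. Indeed, approximating the kernel in $L^r_{\rm loc}$ by smooth functions exhibits this map as a norm limit of compact operators.

\begin{proof}[{\bf Proof of Theorem \ref{ric}}]
(a) For $v\in W^{1,q}_0(\Om)$ let $S(v)$ be the solution of \eqref{P} with $\psi=0$ and with the field $-(\ff+{\bf h}_\omega+{\bf h}_{|\nabla v|^q})$ in place of $\ff$. Fixed points of $S$ solve \eqref{Ric}. By Theorem \ref{main} and \eqref{hmu},
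\[
\|\nabla S(v)\|_{L^q}^q\leq C_5\big(\|\ff\|_{L^r}+|\omega|(\Om)+\|\nabla v\|_{L^q}^q\big)^r ,
\]
where $C_5$ depends on the structure, $q$, and $|\Om|$. Since $r>1$, we can choose $c_0>0$ with $C_5(2c_0)^r\leq c_0$. Then $S$ maps the closed convex set
\[
V=\{v\in W^{1,q}_0(\Om):\|\nabla v\|_{L^q}^q\leq c_0\}
\]
into itself. The map $v\mapsto{\bf h}_{|\nabla v|^q}$ is continuous from $V$ to $L^r(\Om)$ and has precompact image. By the continuity statement in Lemma \ref{global}, $S$ is continuous and $S(V)$ is precompact. Schauder's theorem gives a fixed point.

(b) Suppose that $u\in W^{1,q}_0(\Om)$ is a solution. Then $u(0)=0$, and $\cA(x,\nabla u)\in L^{n/(n-1)}$ because $q\geq q_*$. There are smooth functions $0\leq\zeta_k\leq1$, equal to $1$ near $0$, whose supports shrink to $\{0\}$ and which satisfy $\|\nabla\zeta_k\|_{L^n}\to0$. Test with $(1-\zeta_k)\varphi$, where $\varphi\in C_0^\infty(B_1)$, and let $k\to\infty$. This shows that
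\[
-\dv\cA(x,\nabla u)=|\nabla u|^q+\ep\qquad\text{in the whole ball }B_1 .
\]
Testing with $\min\{u,0\}$ gives $u\geq0$. By Trudinger's weak Harnack inequality \cite{Tr}, a continuous nonnegative supersolution in a ball that vanishes at an interior point vanishes identically. Hence $u\equiv0$, which contradicts $\ep>0$.
\end{proof}

\end{document}
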